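\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{The shape of the secondary terms in the moments\\ of quadratic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Diaconu and Twiss conjectured that, for $r\ge4$, the $r$-th moment of quadratic Dirichlet $L$-functions has a term of size $X^{1/2+1/(2n)}$ for every $n\ge1$. They evaluated these terms for $n\le2$ over $\F_q(x)$, and left open the power of $\log X$ in the others. We evaluate the predicted terms for all $r$ and $n$, over $\F_q(x)$ and over $\Q$. The residue at each real root is an explicit finite product of zeta functions times an absolutely convergent Euler product. Each orbit of roots contributes a non-zero polynomial, whose degree is the dimension of a flag variety of $\mathrm{Sp}_{2r}$. We also prove that square-root cancellation for the twisted moments over $\Q$ forces all these poles to occur. The asymptotic formula itself is not proved here.
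\end{abstract}

\tableofcontents

\section{Introduction}

Let $M_r(X)=\sum_{0<d<X}L(\frac12,\chi_d)^r$, summed over fundamental discriminants. Its leading asymptotics are known for $r\le4$, by work of Jutila \cite{Jut}, Soundararajan \cite{Sou}, and Shen and Stucky \cite{SS}. For general $r$, a main term $XQ_1(\log X)$ with $\deg Q_1=r(r+1)/2$ is predicted in \cite{CFKRS}. Diaconu, Goldfeld and Hoffstein \cite{DGH} observed that the third moment should have a further term of size $X^{3/4}$. This was proved over function fields by Diaconu \cite{Dia}, and for a smoothed moment over $\Q$ by Diaconu and Whitehead \cite{DW}.

For $r\ge4$, the conjecture formulated by Diaconu and Twiss \cite{DT} is
\begin{equation}\label{conj}
M_r(X)=\sum_{n\le N}X^{\frac12+\frac1{2n}}Q_n(\log X)+O\big(X^{(1+\Theta)/2}\big),\qquad \tfrac1{N+1}<\Theta<\tfrac1N .
\end{equation}
Its analogue for monic square-free $d\in\F_q[x]$ of degree $D$, with $q\equiv1\pmod4$, has $X=q^D$ and coefficients $Q_n(D,q)$. The first term of that analogue is now a theorem for large $q$ \cite{BDPW,MPPRW}. Diaconu, Pa\c sol and Popa \cite{DPP} obtained all the terms for a \emph{weighted} fourth moment over $\F_q(x)$. See \cite{PW} for recent work on the underlying multiple Dirichlet series.

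In \cite{DT}, $Q_n(D,q)$ is defined as a limit of a sum of divergent Euler products, one for each real root of level $n$ in a Kac-Moody root system. The products are regularized, and the limit is computed, for $n\le2$. For larger $n$ the authors have no prediction for the degree (see the end of \cite[\S6]{DT}), and it is not clear that the terms are non-zero. Over $\Q$ they leave the factors at $2$ and $\infty$ undetermined. Our aim is to evaluate these terms for all $r$ and $n$, over both fields.

The root system is the star with centre $\alpha_0$ (called $\alpha_{r+1}$ in \cite{DT}) and legs $\alpha_1,\dots,\alpha_r$. Let $W$ be its Weyl group and $(\cdot,\cdot)$ its invariant form. For $\xi=\sum k_i\alpha_i$, put
\[
\nu(\xi)=k_0\quad\text{(the \emph{level})},\qquad \xi(u)=\sum k_iu_i,\qquad x^\xi=\prod x_i^{k_i}.
\]
Let $\Phi_n$ be the finite set of real roots of level $n\ge1$. The non-zero vectors $\pm\alpha_i\pm\alpha_j$, with $1\le i\le j\le r$, form a root system $R$ of type $C_r$. Its Weyl group $W_R$ acts on $\Phi_n$. Every orbit contains a \emph{reduced} root, meaning one with $2k_i\le n$ for all $i\ge1$, and this root is unique up to permuting the legs. For reduced $\alpha$, put
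\[
R_\alpha=\{\gamma\in R:(\alpha,\gamma)<0\},\qquad
\Psi_\alpha=\{\gamma\in WR:\ \nu(\gamma)<0,\ w_\alpha\gamma>0\}.
\]
Here $w_\alpha\in W$ is an explicit element sending $\alpha$ to $\alpha_0$, and $\xi>0$ means that $\xi\ne0$ has non-negative coordinates. The number $|R_\alpha|\le r^2$ is the dimension of a flag variety of $\mathrm{Sp}_{2r}$.

The pole attached to $\alpha$ lies on the hyperplane $\alpha(u)=\frac12$, and the central point corresponds to $u^*=(\frac1{2n},0,\dots,0)$. At an odd prime $p$, the local factor of the residue is $S_\alpha(|p|^{-u})$, for a rational function $S_\alpha$ recalled in Section~\ref{s3}.

\begin{thm}\label{A}
Let $\alpha\in\Phi_n$ be reduced. Then $\Psi_\alpha$ is finite, its elements have level $>-2n$, and
\[
S_\alpha(x)=A_\alpha(x)\prod_{\gamma\in\Psi_\alpha\cup R_\alpha}\big(1-x^{2\alpha+\gamma}\big)^{-1},\qquad A_\alpha(x)=1+O\big(x_0^{2n+1}\big).
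\]
Hence, on $\alpha(u)=\frac12$ and near $u^*$, the regularized Euler product equals
\[
\prod_{\gamma\in\Psi_\alpha\cup R_\alpha}\zeta\big(1+\gamma(u)\big)\cdot\prod_pA_\alpha\big(|p|^{-u}\big).
\]
The last product converges absolutely, and is positive at $u^*$.
\end{thm}

Product formulas for residues were known for finite \cite{DIPP} and affine \cite{Wh,DPP} root systems. For $r\ge5$ the root system is indefinite. Theorem~\ref{A} shows that the zeta factors are still indexed by real roots, now of the larger system $WR$, and that none of them occurs in the denominator.

In the next statement, $Q_n$ is either the function $Q_n(D,q)$ of \cite{DT} or its counterpart over $\Q$, defined in Section~\ref{s6}. The coefficients of $Q_n(D,q)$ depend on $D$ modulo $2n$, and by its leading coefficient we mean the average over a period. Put $\delta(r,n)=\max_{\alpha\in\Phi_n}|R_\alpha|$.

\begin{thm}\label{B}
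Let $r\ge4$ and $n\ge1$. Then $Q_n=\sum Q_\alpha$, summed over reduced representatives of $\Phi_n/W_R$. Each $Q_\alpha$ has degree exactly $|R_\alpha|$. Its leading coefficient is given by \eqref{lead}, and has sign $(-1)^{|\Psi_\alpha|}$. In particular $\deg Q_n\le\delta(r,n)$. Moreover:
\begin{enumerate}
\item[(a)] Equality holds if $r=4$, if $n\le4$, or if $r>\binom{n+2}2$.
\item[(b)] Over $\Q$, for every $r$ and $n$, equality holds for some subfamily obtained by prescribing $\chi_d(p)$ at finitely many odd primes.
\end{enumerate}
\end{thm}

For example, all the predicted terms of the fourth moment over $\Q$ are non-zero. Their degrees alternate between $10$ and $7$ and their signs are $(-1)^{\lfloor n/2\rfloor}$, as for the weighted moment in \cite{DPP}. For $n\ge3$ and $r>\binom{n+2}2$, and also for $n=3$ and all $r\ge4$,
\[
\deg Q_n=\frac{r(r+1)}2+(n+1)(r-n-1).
\]
For each $r\ge5$, we have $\delta(r,n)=r^2$ for infinitely many $n$.

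The derivation in \cite{DT} rests on three hypotheses about an auxiliary multiple Dirichlet series. Our last result obtains the residues from one hypothesis, (SQ), about the moments themselves. It asks that the twisted moment series continue meromorphically to the square-root line, with a Lindel\"of bound in the twist, and it says nothing about where the poles are.

\begin{thm}\label{C}
Over $\Q$, hypothesis {\rm(SQ)} of Section~\ref{s5} implies that the twisted moment series have a simple pole along $\alpha(u)=\frac12$, with residue \eqref{res}, for every real root $\alpha$ of positive level. Consequently, for every $r\ge4$, it is unconditionally false that {\rm(SQ)} holds with only finitely many polar hyperplanes.
\end{thm}

Two things are not proved here. We do not establish \eqref{conj} or (SQ). Also, for the full family outside the range (a), we do not exclude an accidental cancellation between orbits of equal degree and opposite sign.

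\subsection{Structure of the paper}
Section~\ref{s2} collects facts about the root system and sets up the local functional equations at all places. In Section~\ref{s3} we attach a path to each real root and prove the inequalities that drive the argument. Theorems~\ref{A}, \ref{C} and \ref{B} are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}. Section~\ref{s7} contains examples, which give Theorem~\ref{B}(a).

\section{Preliminaries}\label{s2}

\subsection{The root system}
We use the standard theory in \cite[Ch.~3 and 5]{Kac}. We have $(\alpha_i,\alpha_i)=2$, and $(\alpha_0,\alpha_i)=-1$ for $i\ge1$; distinct legs are orthogonal. Write $w_i$ for the reflection in $\alpha_i$. A positive root of level $k_0\ge1$ has $k_i\le k_0$ for all $i$ \cite[Lemma~2.2]{DT}. The positive roots of level $0$ are the legs.

The set $WR$ consists of the doubles of the real roots and of the vectors $w(\alpha_a+\alpha_b)$, with $a\ne b$ legs. We call the latter \emph{short}. A vector $\alpha_a-\alpha_b$ is called \emph{mixed}.

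\begin{lem}\label{roots}
Let $\xi=\sum k_i\alpha_i$ be a non-zero element of the root lattice.
\begin{enumerate}
\item[(a)] If $(\xi,\alpha_0)=0$ and $0\le k_i\le k_0$ for all $i$, then $\xi$ is a sum of roots $\alpha_0+\alpha_a+\alpha_b$ with $a\ne b$.
\item[(b)] If $(\xi,\xi)\le0$, then $\nu(w\xi)$ is non-zero, and its sign does not depend on $w\in W$.
\item[(c)] A short vector is positive, negative or mixed. The reflection $w_0$ preserves its type. For $i\ge1$, the reflection $w_i$ changes the type only of the vectors $\pm\alpha_i\pm\alpha_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Here $k_1+\dots+k_r=2k_0$. List the legs in order, with multiplicity, and pair the $j$-th with the $(j+k_0)$-th.

(b) The segment from $\xi$ to $w_0\xi$ consists of non-zero vectors of norm $\le0$. The form is positive definite on level $0$, so the segment avoids that level.

(c) The basis $\alpha_0,\alpha_1,\alpha_2-\alpha_1,\dots,\alpha_r-\alpha_{r-1}$ defines a generalized Cartan matrix. Its Weyl group is generated by $W$ and the permutations of the legs, so the short vectors are among its real roots. Their coordinates in this basis therefore have a common sign. These coordinates include $k_0$ and $k_r$, and any leg can be put last, so $k_0k_i\ge0$ for all $i$. If $k_0=0$, then $\xi=\pm\alpha_a\pm\alpha_b$, since $(\xi,\xi)=4$. Thus the type is determined by $(k_1,\dots,k_r)$, and also by $k_0$ when $k_0\neq0$.
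\end{proof}

\subsection{Quadratic $L$-series}
For a place $v$ of $\Q$, let $G_v=\Q_v^\times/\Q_v^{\times2}$. Let $C_v(d)$ be the local conductor of $\chi_d$, with $C_\infty=1$. The Fourier transform
$\cF f(m)=|G_v|^{-1/2}\sum_d(d,m)_vf(d)$, where $(d,m)_v$ is the Hilbert symbol, is an involution on functions on $G_v$. Put
\[
h_v(z;d)=\frac{L_v(\frac12-z,\chi_d)}{L_v(\frac12+z,\chi_d)}\,C_v(d)^{-z},\qquad
g_p(u;d)=C_p(d)^{-\frac12-u_0}\prod_{i=1}^rL_p(\tfrac12+u_i,\chi_d).
\]
For $i\ge1$, let $T_{i,v}(z)$ be multiplication by $h_v(z;\cdot)$. Let $T_{0,v}(z)=\cF\,T_{1,v}(z)\,\cF$.

\begin{lem}\label{pos}
For $0<z<\frac12$, each $T_{i,v}(z)$ sends non-zero non-negative functions to non-zero non-negative functions.
\end{lem}

\begin{proof}
Let $v=p$, $t=p^{-1/2}$ and $y=p^{-z}$. The values of $h_v$ on the trivial class, on the other unramified class, and in conductor $p,p^2,\dots$ are
\[
\frac{1-ty}{1-t/y}>\frac{1+ty}{1+t/y}>y>y^2>\cdots>0 .
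\]
At infinity, $h_\infty>0$ and $h_\infty(z;-1)/h_\infty(z;1)=\tan(\frac\pi4-\frac{\pi z}2)<1$. So $h_v$ is always a positive combination of indicator functions of subgroups. Hence $T_{0,v}(z)$ is a positive combination of averaging operators.
\end{proof}

At an odd prime we only use functions that are constant on the two ramified classes. Write such a function as a column $(f_1,f_2,f_3)$: it takes the value $f_1\pm f_3$ where $\chi_d(p)=\pm1$, and $f_2$ on the ramified classes. Then $\cF$ exchanges $f_2$ and $f_3$. In terms of $t$ and $y$, the operators become symmetric matrices $T_i(y)$. For $i\ge1$, the matrix $T_i(y)$ multiplies $f_2$ by $y$, and multiplies $f_1\pm f_3$ by
\begin{equation}\label{T}
\frac{1\mp ty}{1\mp t/y}=\frac{(1-t^2)\pm t(y^{-1}-y)}{1-t^2y^{-2}} .
\end{equation}
For $T_0(y)$, exchange $f_2$ and $f_3$. With $x_i=p^{-u_i}$, the function $g_p$ becomes
\[
\mathbf g(x)={}^t(g_+,\,tx_0,\,g_-),\qquad g_+\pm g_-=\prod_{i=1}^r(1\mp tx_i)^{-1}.
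\]
Let $W$ act on $x$ and $u$ so that $(w_ix)^\xi=x^{w_i\xi}$. Then $T_i(x_i)\mathbf g(x)=\mathbf g(w_ix)$ for $i\ge1$.

In the coordinates $(f_1+f_3,f_2,f_1-f_3)$, the matrix $T_i(x_i)$ is $\mathrm M_{w_i}^{-1}$, where $\mathrm M_w$ is the cocycle of \cite[\S3]{DT}; this is the Chinta--Gunnells action \cite{CG}. Thus the product of these matrices along a word, as in \eqref{S} below, depends only on the element of $W$ that the word represents.

\section{Functions attached to a real root}\label{s3}

\subsection{The path of a root}
Let $\alpha\in\Phi_n$. If $2k_i>n$ for some leg $i$, apply $w_i$. Otherwise $\alpha$ is reduced and $(\alpha,\alpha_0)>0$; apply $w_0$, unless $\alpha=\alpha_0$. Repeat. The height drops at each step. The level stays positive, because $\alpha_0+\alpha_i$ is not reduced. So we reach $\alpha_0$, and reversing the process gives
\[
\alpha=w_{i_\ell}\cdots w_{i_1}\alpha_0,\qquad w_\alpha:=w_{i_1}\cdots w_{i_\ell}.
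\]
Step $j$ is \emph{central} if $i_j=0$, and a \emph{leg step} otherwise. A \emph{block} is a maximal run of leg steps. Each block starts from a reduced root and reflects each leg at most once.

For $0\le j\le\ell$, \emph{frame $j$} is the basis $e_i^j=w_{i_\ell}\cdots w_{i_{j+1}}\alpha_i$. In this basis $\alpha$ has the coordinates of $w_{i_j}\cdots w_{i_1}\alpha_0$. Frame $\ell$ is the standard basis, and $e^0_0=\alpha$. The \emph{crossing roots} are
\[
\beta_j=e^j_{i_j}=-e^{j-1}_{i_j},\qquad\text{with}\quad m_j:=(\alpha,\beta_j)\ge1 .
\]
A central step subtracts $\beta_j$ from every leg $e_a$. A leg step subtracts $\beta_j$ from $e_0$ and fixes the other legs. When a frame is fixed, we write $\alpha=\sum k_ie_i$. The level $\nu$ always refers to the standard basis. Since blocks start from reduced roots,
\begin{equation}\label{blk}
(\alpha,e_a)>0\ \Longrightarrow\ e_a\text{ is a crossing root of the current block}\qquad(a\ge1).
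\end{equation}

\begin{lem}\label{cross}
{\rm(a)} A real root $\eta$ with $(\alpha,\eta)\ge0$ that is positive in one frame is positive in all later frames. The $\beta_j$ are distinct, and are exactly the positive roots that are negative in frame $0$.

{\rm(b)} Each $\alpha-\beta_j$ is a positive root. It is real if $m_j=1$, and imaginary otherwise.
\end{lem}

\begin{proof}
The only root that becomes negative at step $j$ is $-\beta_j$, and $(\alpha,-\beta_j)<0$. This gives (a). The vector $\alpha-\beta_j$ lies on the $\beta_j$-string through $\alpha$, is positive in frame $j$, and has norm $4-2m_j$. If $m_j=1$, apply (a). Positive imaginary roots are positive in every frame.
\end{proof}

\begin{lem}\label{ineq}
Let $\alpha\in\Phi_n$ be reduced.
\begin{enumerate}
\item[(a)] If $j\ne j'$ and $m_j=m_{j'}=1$, then $\nu(\beta_j)+\nu(\beta_{j'})\le n$.
\item[(b)] We have $0<\nu(\beta_j)<n$. In any frame, $\nu(e_a)<n$ for every leg with $k_a>0$.
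\item[(c)] In any frame, let $a,i$ be legs with $k_a>0$. Then $\nu(e_a-e_i)\le n$. Equality forces $\alpha-e_a+e_i=\alpha_l$ for a leg $\alpha_l\perp\alpha$.
\item[(d)] If the frame in {\rm(c)} follows a central step, then $\nu(e_a-e_i+2e_0)<2n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In frame $0$, the vector $\xi=\alpha-\beta_j-\beta_{j'}$ is $e_0$ plus two distinct positive roots, and it is orthogonal to $e_0$. It therefore satisfies the hypotheses of Lemma~\ref{roots}(a). The roots $e_0+e_a+e_b$ are orthogonal to $\alpha$, so they have level $\ge0$ by Lemma~\ref{cross}(a).

(b) The standard legs satisfy $(\alpha,\alpha_i)\le0$, so $\nu(\beta_j)>0$. If $m_j\ge2$, then $\alpha-\beta_j$ is a positive imaginary root and has positive level. If $m_j=1$, use (a) and the fact that $m_1=m_2=1$. Finally, a leg with $k_a>0$ has already been reflected, and $\nu(e_a)$ has not increased since its last reflection.

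(c) We may assume $a\ne i$. Suppose first that $k_a>k_i$. The vector $\xi=\alpha-e_a+e_i$ has norm $6-4(k_a-k_i)$. If $k_a-k_i\ge2$, then $\nu(\xi)>0$ by Lemma~\ref{roots}(b). If $k_a-k_i=1$, then $\xi$ is $\alpha$ with two coordinates exchanged. It is a real root orthogonal to $\alpha$, and Lemma~\ref{cross}(a) applies.

Now suppose that $k_a\le k_i$. Go back to the frame just after the last step that reflects $a$ or $i$. This does not change $e_a-e_i$, $k_a$ or $k_i$. In that frame $e_i$ is a crossing root, by \eqref{blk}. So (b) gives $\nu(e_a-e_i)<n$.

(d) The vector $e_a+e_0$ is the $a$-th leg of the previous frame. So $\nu(e_a+e_0)<n$ and $\nu(e_0)<n$, by (b). We may therefore assume that $a\ne i$ and $\nu(e_i)<0$. Then $-e_i$ is a later crossing root. Put $m=(\alpha,e_0)\ge1$ and $m'=-(\alpha,e_i)\ge1$.

The vector $\alpha-e_0+e_i$ has norm $8-2m-2m'$. Hence $\nu(e_0-e_i)\le n$ when $m+m'\ge4$, by Lemma~\ref{roots}(b). The same holds when $m=m'=1$, by (a). In both cases we are done.

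Let $m+m'=3$. For each leg $b$, put $\mu_b=k_0-2k_b\ge0$; thus $\mu_i=m'$. From $(\alpha,\alpha)=2$ we get
\[
\sum_{b\ge1}k_b=2k_0-m,\qquad \sum_{b\ge1}k_b\mu_b=mk_0-2 .
\]
If $(m,m')=(2,1)$, the two sums are equal and all $\mu_b$ are odd, so $\mu_a=1$. If $(m,m')=(1,2)$, the term $b=i$ exhausts the second sum, so $\mu_a=0$. In both cases $(\alpha,e_a+e_0)=1$, and $e_a+e_0$ is a crossing root by \eqref{blk}. So (a) applies to two of the three crossing roots $e_a+e_0$, $e_0$, $-e_i$, and (b) applies to the third.
\end{proof}

\subsection{The local factors}
For $\alpha(u)=\frac12$ and a function $f$ on $G_v$, define
\begin{equation}\label{Lam}
\Lambda_{\alpha,v}(f)=c_v\cdot\big(\cF\,T_{i_1,v}(\beta_1(u))\cdots T_{i_\ell,v}(\beta_\ell(u))f\big)(1),\qquad c_p=1-p^{-1},\quad c_\infty=1 .
\end{equation}
For odd $p$ we have $\Lambda_{\alpha,p}(g_p)=S_\alpha(p^{-u})$, where we set $t=x^\alpha$ and
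\begin{equation}\label{S}
\lambda_\alpha=(1,1,0)\,T_{i_1}(x^{\beta_1})\cdots T_{i_\ell}(x^{\beta_\ell}),\qquad S_\alpha=(1-t^2)\,\lambda_\alpha\mathbf g .
\end{equation}
By Lemmas~\ref{pos} and \ref{ineq}(b), for reduced $\alpha$,
\begin{equation}\label{posit}
\Lambda_{\alpha,v}(f)>0\quad\text{at }u^*,\ \text{for every non-zero }f\ge0 .
\end{equation}
The same argument applies at every prime of $\F_q[x]$.

Over $\F_q(x)$, put $x_i=q^{-u_i}$. The poles in \cite{DT} lie on $x^\alpha=\pm q^{-1/2}$. Conjugating by $\mathrm{diag}(1,\pm1,\pm1)$ absorbs the sign into $t$. The local factor $S_p^{w_\alpha}$ of \cite[\S5.2]{DT} is then exactly $S_\alpha(x^{\deg p})$. Replacing $t$ by $t^{-1}$ turns $T_i(y)^{-1}$ into $y^{-2}T_i(y)$. Since the $T_i$ are symmetric, the global factor of \cite[\S5.1]{DT} is
\begin{equation}\label{Gam}
2^{-\ell}\,\Gamma_{w_\alpha}=\tfrac12\,x^{-2(\beta_1+\dots+\beta_\ell)}\ \lambda_\alpha\,{}^t(1,\pm1,\pm1).
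\end{equation}

\section{The product formula}\label{s4}

We prove Theorem~\ref{A}. Let $\alpha\in\Phi_n$ be reduced, and let $I$ be the set of legs $l$ with $\alpha_l\perp\alpha$. By Lemma~\ref{ineq}(b), the matrices in \eqref{S} have entries in $\mathbb Z[x_1^{\pm1},\dots,x_r^{\pm1}][[x_0]]$. The level of a series is its order in $x_0$, so $t$ has level $n$. We write $\equiv$ for equality up to terms of level $>2n$.

\medskip\noindent\emph{Step 1: removing the middle coordinate.}
Let $(\lambda_1,\lambda_2,\lambda_3)$ be the row vector in \eqref{S} after $j$ steps. By induction and \eqref{T},
\[
\lambda_1=1+\cdots,\qquad \lambda_2=t\,x^{-e_0^j}(1+\cdots),
\]
where the dots denote terms of positive level. Just before a central step with $y=x^{\beta_j}$, we thus have $t(y^{-1}-y)\lambda_2\equiv t^2$. So that step replaces $\lambda_1$ by $\lambda_1/(1-t^2y^{-2})$, up to $\equiv$. At the end $\lambda_2\,tx_0\equiv t^2$, so $S_\alpha\equiv\lambda_1g_++\lambda_3g_-$. If $\ell'$ is the number of leg steps, we obtain
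\begin{equation}\label{pre}
S_\alpha\equiv(1-t^2)^{\ell'}\prod_{j=1}^\ell\big(1-t^2x^{-2\beta_j}\big)^{-1}\prod_{i=1}^r\big(1-t^2x_i^2\big)^{-1}\cdot\Sigma .
\end{equation}
Here $\Sigma$ is the $(1,1)$ entry of the ordered product of the matrices
\[
\begin{pmatrix}1&\phi_j\\ \phi_j&1\end{pmatrix}\quad\text{for leg steps},\qquad
\begin{pmatrix}1&0\\0&x^{\beta_j}-t^2x^{-\beta_j}\end{pmatrix}\quad\text{for central steps},
\]
where $\phi_j=t(x^{-\beta_j}-x^{\beta_j})$. These are followed by $r$ \emph{terminal} leg steps, with $\phi=tx_i$, which come from $\mathbf g$.

\medskip\noindent\emph{Step 2: only first-order terms matter.}
An \emph{excursion} is a pair $j<j'$ of leg steps, possibly terminal. Its weight is $\phi_j\phi_{j'}\prod(x^{\beta_s}-t^2x^{-\beta_s})$, the product being over the central steps $s$ between them. Then $\Sigma$ is the sum, over sets of disjoint excursions, of the product of their weights.

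An excursion between two terminal steps has level $2n$. Consider any other excursion, from leg $a$ to leg $i$, and any frame between its ends. A central step $s$ lowers the levels of $e_a$ and $e_i$ by $\nu(\beta_s)$, and a leg step can only raise them. So the weight has level at least
\[
2n-\nu(e_a-e_i),
\]
and if equality holds, its leading monomial is $t^2x^{e_i-e_a}$.

By Lemma~\ref{ineq}(c), every weight has level $\ge n$, and any monomial of level $n$ in it is $tx_l$ with $l\in I$. By Lemma~\ref{ineq}(d), applied in frame $s$, a term involving $t^2x^{-\beta_s}$ has level at least $4n-\nu(e_a-e_i+2e_0)>2n$. Therefore
\begin{equation}\label{Sig}
\Sigma\equiv1+t^2F+t^2E,\qquad t^2F=\sum_{j<j'}\phi_j\phi_{j'}\prod_s x^{\beta_s},
\end{equation}
where $E$ is an integer combination of the monomials $x_lx_{l'}$ with $l,l'\in I$.

\medskip\noindent\emph{Step 3: computing $F$.}
Let $\bar e_a^{\,j}$ be $e_a^0$ minus the sum of the central crossing roots up to step $j$. The sum of the $\phi$'s up to step $j$, each multiplied by the later central factors $x^{\beta_s}$, equals
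\[
t\sum_{a=1}^r\big(x^{-e_a^j}-x^{-\bar e_a^{\,j}}\big).
\]
This follows by induction on $j$. For a step $j$ at leg $i$, we also have $\phi_j=t(x^{e_i^{j-1}}-x^{e_i^j})$. Central steps do not change $e_i-\bar e_a$, so the terms containing $\bar e_a$ telescope. We get
\begin{align*}
F=\ &\sum_{\text{leg steps }j\le\ell}\Big(1-x^{2\beta_j}+\sum_{a\ne i_j}\big(x^{-\beta_j-e_a^j}-x^{\beta_j-e_a^j}\big)\Big)\\
&+\sum_{a\ne i}\big(x^{\alpha_i-\alpha_a}-x^{e_i^0-e_a^0}\big)+\sum_{a<i}x_ax_i .
\end{align*}
Apply Lemma~\ref{roots}(c) in the successive frames. At a leg step $j$, the short vectors that become negative are the $-\beta_j-e_a^j$. Those that cease to be negative are the $\beta_j-e_a^j$. Central steps change no types. The second sum counts mixed vectors in the last and first frames. So the coefficient in $F$ of a short vector $\theta$ is
\[
[\theta>0\text{ in frame }0]-[\theta>0\text{ in frame }\ell]+[\theta=\alpha_a+\alpha_i\text{ for some }a,i].
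\]
When $\nu(\theta)\le0$, the last two terms cancel. The constant term $\ell'$ of $F$ cancels the first factor in \eqref{pre}. By Lemma~\ref{cross}(a), the other factors in \eqref{pre} correspond to the doubled roots of level $\le0$ that are positive in frame $0$. Using the level bounds of Step~2 once more, we find
\begin{equation}\label{almost}
S_\alpha\equiv(1+t^2E')\prod_{\gamma\in WR,\ \nu(\gamma)\le0,\ w_\alpha\gamma>0}(1-t^2x^\gamma)^{-1},
\end{equation}
with $E'$ of the same form as $E$. The product is finite. Each $\gamma$ in it has level $>-2n$, by Step~2 and Lemma~\ref{ineq}(b).

\medskip\noindent\emph{Step 4: the factors of level zero.}
We claim that
\begin{equation}\label{zero}
\{\gamma\in R:w_\alpha\gamma>0\}=R_\alpha\cup\{\alpha_l+\alpha_{l'}:l,l'\in I\}.
\end{equation}
The standard legs are not crossing roots, so they are positive in frame $0$. This settles the vectors $\pm(\alpha_a+\alpha_i)$. If $k_a=k_i$, the two legs are reflected in the same blocks, and $\alpha_i-\alpha_a$ is mixed in frame $0$.

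Let $k_i<k_a$, and follow $\gamma=\alpha_i-\alpha_a$ backwards through the blocks. While both legs or neither are reflected, $\gamma$ has the form $e_b-e_c$ with $k_b<k_c$. This cannot last until frame $0$, so some block reflects just one of the two legs, necessarily $c$. At the start of that block $\gamma=e_b+e_c$, and both summands satisfy $(\alpha,\cdot)\le0$. By Lemma~\ref{cross}(a), applied to their negatives, they are positive in frame $0$. This proves \eqref{zero}.

After changing $E'$, we may therefore take the product in \eqref{almost} over $\Psi_\alpha\cup R_\alpha$.

\medskip\noindent\emph{Step 5: $E'=0$.}
We need the identity
\begin{equation}\label{A3}
(1,1,0)\,T_1(t/y)\,T_1(t/y')\,T_0\Big(\frac t{yy'}\Big)=\rho\cdot(1,1,0)\,T_1(y)\,T_1(y'),\qquad
\rho=\prod_{z\in\{y^2,\,yy',\,y'^2\}}\frac{1-t^2/z}{1-z}.
\end{equation}
To check it, put $P=yy'$ and $P'=t^2/P$. By \eqref{T}, the row vector $(1-t^2/y^2)(1-t^2/y'^2)(1,1,0)T_1(y)T_1(y')$ has
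\begin{gather*}
\lambda_1+\lambda_2=(1-t^2)^2+(P+P')(1+t^2)-2t^2(y/y'+y'/y),\\
\lambda_1-\lambda_2=(1-t^2)(1-P)(1+P'),\qquad \lambda_3=(1-t^2)(1-P)(t/y+t/y').
\end{gather*}
Substituting $(t/y,t/y')$ for $(y,y')$ exchanges $P$ and $P'$. This substitution, followed by $T_0(t/P)$, multiplies each of the three expressions by $(1-P')/(1-P)$. This gives \eqref{A3}.

Let $l\in I$. In frame $0$, the root $\alpha_l$ is positive and orthogonal to $e_0$. So it is a sum of roots $e_0+e_a+e_b$, each of which is positive in frame $\ell$. As $\alpha_l$ is simple, $\alpha_l=e_0+e_a+e_b$. Hence $w_\alpha w_l=w_aw_bw_0w_aw_b\,w_\alpha$.

Put $y=x^{-e_a}$ and $y'=x^{-e_b}$. The cocycle property, the $w_l$-invariance of $\mathbf g$, and \eqref{A3} give $S_\alpha(w_lx)=\rho\,S_\alpha(x)$. The levels of $y$ and $y'$ add up to $n$, and each is less than $n$ by Lemma~\ref{ineq}(b). So $\rho$ is a product of factors $(1-x^\mu)^{\pm1}$ with $0<\nu(\mu)<2n$.

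It follows that, in the unique expansion $S_\alpha=\prod_\mu(1-x^\mu)^{-c(\mu)}$, the exponents at level $2n$ are $w_l$-invariant. So is $R_\alpha$. Thus $E'$ is invariant under $x_l\mapsto x_l^{-1}$ for every $l\in I$, and must vanish.

\medskip
We have shown that $A_\alpha-1$ is a Laurent polynomial of level $>2n$, divided by factors $1-x^\mu$ with $\nu(\mu)>0$. Hence $A_\alpha(|p|^{-u})=1+O(|p|^{-1-1/(4n)})$ near $u^*$. Positivity follows from \eqref{posit}. This proves Theorem~\ref{A}. \qed

\section{Poles and residues}\label{s5}

In this section we work over $\Q$. Let $V$ be a finite set of places containing $2$ and $\infty$, and let $f_V=\prod_{v\in V}f_v$. The twisted moment series are
\[
Z(u;f_V)=\sum_{d\in\Q^\times/\Q^{\times2}}f_V(d)\prod_{p\notin V}g_p(u;d).
\]
Let $\Omega$ be the tube $\Re u_0,\dots,\Re u_r>0$. Our hypothesis is the following.

\begin{quote}
(SQ) There is a non-zero holomorphic function $\Pi$ on $\Omega$ such that every $\Pi(u)Z(u;f_V)$ extends holomorphically to $\Omega$, and is $O_{\varepsilon,K}\big(\prod_{p\in V}p^\varepsilon\cdot\sup|f_V|\big)$ on each compact set $K\subset\Omega$.
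\end{quote}

The residue formula in Theorem~\ref{C} is
\begin{equation}\label{res}
\lim_{\alpha(u)\to1/2}\big(\alpha(u)-\tfrac12\big)Z(u;f_V)=\prod_{v\in V}\Lambda_{\alpha,v}(f_v)\ \sideset{}{'}\prod_{p\notin V}\Lambda_{\alpha,p}(g_p).
\end{equation}
The prime indicates regularization by Estermann's method \cite{Est}, as follows. The local factor is a power series in the monomials $x^{\beta_j}$, $x^{\alpha-\beta_j}$ and $x^{\alpha+\alpha_i}$. Wherever these have modulus $<1$, one extracts finitely many factors $(1-x^\mu)^{-c(\mu)}$, so that the rest converges, and replaces them by $\zeta(\mu(u))^{c(\mu)}$. Since $c(2\alpha)=0$ by Theorem~\ref{A}, the result is a non-zero meromorphic function on the hyperplane. By Lemma~\ref{cross}(b), it is defined at least on the part of the hyperplane inside $\Omega$.

\begin{proof}[Proof of Theorem~\ref{C}]
For odd $p$, define $g_p^*$ by requiring $\cF g_p^*(m)$ to be $L_p(\frac12+u_0,\chi_m)$ for unramified $m$, and $\sum_{i\ge1}p^{-1/2-u_i}$ for ramified $m$. Define $Z^*$ like $Z$, with $g_p^*$ in place of $g_p$. On each compact subset of $\Omega$, we have $g_p^*-g_p=O(p^{-1-\eta})$ for some $\eta>0$. Expanding the product gives
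\[
Z^*(u;f_V)=\sum_{V'}Z\Big(u;\,f_V\prod_{p\in V'}(g_p^*-g_p)\Big),
\]
summed over finite sets $V'$ disjoint from $V$. By (SQ), this series converges normally on $\Omega$ after multiplication by $\Pi$. So $Z^*$ also satisfies (SQ), and $Z$ can be expanded in the same way in terms of $Z^*$. Polar parts at a generic point of a hyperplane may be summed termwise. Hence, for a given $\alpha$, formula \eqref{res} holds for all $f_V$ if and only if its analogue for $Z^*$ and $g_p^*$ does.

For each finite $V$, the $V$-units modulo squares form a subgroup of order $2^{|V|}$ in $\prod_{v\in V}G_v$, which has order $4^{|V|}$. By Hilbert reciprocity, this subgroup is its own annihilator. Applying Poisson summation and enlarging $V$, we get, for $\Re u$ large,
\[
Z^*(u;f_V)=\sum_m\cF f_V(m)\,L^V(\tfrac12+u_0,\chi_m)\prod_{p\mid m,\ p\notin V}\ \sum_{i\ge1}p^{-1/2-u_i}.
\]
Here $m$ runs over square-free integers, and $L^V$ omits the places in $V$. When $\Re u_1,\dots,\Re u_r$ are large, only the term $m=1$ has a pole at $u_0=\frac12$. This proves \eqref{res} for $\alpha=\alpha_0$.

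The functional equation of $L(s,\chi)$ gives
\begin{equation}\label{fe}
Z(u;f_V)=Z\big(w_iu;T_{i,V}(u_i)f_V\big)\quad(i\ge1),\qquad
Z^*(u;f_V)=Z^*\big(w_0u;T_{0,V}(u_0)f_V\big),
\end{equation}
where $T_{i,V}=\bigotimes_{v\in V}T_{i,v}$. Each identity holds near the wall $\Re u_i=0$ when the other real parts are large.

We now use induction along the path. Let $\alpha=w_i\alpha'$ be its last step. Use $Z$ if $i\ge1$, and $Z^*$ if $i=0$. By \eqref{fe}, this function is meromorphic on a connected tube containing $\Omega\cup w_i\Omega$. Meromorphic functions extend to the envelope of holomorphy, and for a connected tube that is the convex hull \cite{JP}. So the function is meromorphic on the convex tube $\Omega'$ formed by $\Omega$, $w_i\Omega$ and their common open wall.

Since $(\alpha',\alpha_i)<0$, no crossing root $\beta$ of $\alpha'$ has $\beta=\alpha_i$ or $\alpha'-\beta=\alpha_i$. Also $w_i(\alpha'+\alpha_j)>0$ for all $j$. Hence the right side of \eqref{res} for $\alpha'$ is meromorphic on the connected set $\Omega'\cap\{\alpha'(u)=\frac12\}$, and the formula persists on $w_i\Omega$. Now apply \eqref{fe}, together with the local identities $T_{i,p}(u_i)g_p(u)=g_p(w_iu)$ and $T_{0,p}(u_0)g_p^*(u)=g_p^*(w_0u)$. This gives \eqref{res} for $\alpha$.

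By Lemmas~\ref{pos} and \ref{cross}(b), the residue is not identically zero when all the $f_v$ are non-negative and non-zero. So $\Pi$ vanishes on every hyperplane $\alpha(u)=\frac12$. For $r\ge4$ there are infinitely many of them.
\end{proof}

\section{The terms in the asymptotics of moments}\label{s6}

Let $\alpha\in\Phi_n$ be reduced, with $k_1\le\dots\le k_r$, and let $W_\alpha$ be its stabilizer in $W_R$. Write $u'=(u_1,\dots,u_r)$, and identify $R$ with the standard system $C_r$ in $\mathbb R^r$. Put
\[
\omega=\Big(\frac12-\frac{k_i}n\Big)_{1\le i\le r},\qquad \varrho=(r,\dots,2,1),\qquad
\kappa_\alpha=\prod_{\gamma\in R_\alpha}\frac{\langle\omega,\gamma\rangle}{\langle\varrho,\gamma\rangle}>0 .
\]
The following standard lemma plays the role of \cite[Lemma~2.5.2]{CFKRS}. The use of characters of $\mathrm{Sp}_{2r}$ for the main term goes back to Bump and Gamburd \cite{BG}.

\begin{lem}\label{loc}
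If $H$ is holomorphic near $0$, then
\begin{equation}\label{orb}
\lim_{u'\to0}\ \frac1{|W_\alpha|}\sum_{\sigma\in W_R}\frac{H(\sigma u')\,e^{L\langle\omega,\sigma u'\rangle}}{\prod_{\gamma\in R_\alpha}\gamma(\sigma u')}
\end{equation}
exists. It is a polynomial in $L$ of degree at most $|R_\alpha|$, whose coefficient of $L^{|R_\alpha|}$ is $\kappa_\alpha H(0)$.
\end{lem}

\begin{proof}
Multiply the numerator and denominator by the product of the positive roots orthogonal to $\omega$. The sum becomes an alternating function divided by the product of all positive roots, so it is holomorphic. Its value at $0$ depends only on the homogeneous part of degree $|R_\alpha|$ of $He^{L\langle\omega,u'\rangle}$. So the top coefficient is a constant times $H(0)$. To find the constant, take $H=\prod_{R_\alpha}\gamma/(1-e^{-\gamma})$ and $L\in2n\mathbb N$. By Weyl's character formula, \eqref{orb} is then the dimension of the representation of $\mathrm{Sp}_{2r}$ with highest weight $L\omega$. The dimension formula gives $\kappa_\alpha$.
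\end{proof}

\noindent\emph{The rational case.} Take $f_\infty=\mathbf 1_{d>0}$ and $f_2=g_2$, and let $\mathcal R_\alpha$ be the right side of \eqref{res}. Put $G(u')=\prod_{i\ge1}\Gamma_{\mathbb R}(\frac12+u_i)$. Both $GZ$ and $s=\frac12+u_0+\frac12\sum_{i\ge1}u_i$ are $W_R$-invariant. On $\alpha(u)=\frac12$ we have $s=\frac12+\frac1{2n}+\langle\omega,u'\rangle$. In Perron's formula with kernel $X^s/s$, the poles in the orbit of $\alpha$ therefore contribute $X^{\frac12+\frac1{2n}}Q_\alpha(\log X)$ at the central point, where $Q_\alpha(L)$ is \eqref{orb} with
\[
H(u')=\frac{G(u')}{G(0)}\cdot\frac{\mathcal R_\alpha}{ns}\prod_{\gamma\in R_\alpha}\gamma(u').
\]
We take this as the definition of $Q_\alpha$, and put $Q_n=\sum Q_\alpha$. The definition does not involve (SQ). By Theorem~\ref{A}, $H$ is holomorphic near $0$.

\medskip\noindent\emph{The function field case.} By \cite[\S6]{DT}, $Q_n(D,q)$ is the limit as $u'\to0$ of
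\[
\frac1n\sum_{\epsilon^{2n}=1}\epsilon^D\sum_{\alpha\in\Phi_n}2^{-\ell}\,\Gamma_{w_\alpha}\ q^{-D\sum_{i\ge1}k_iu_i/n}\ \sideset{}{'}\prod_pS_p^{w_\alpha}.
\]
Here $\epsilon$ selects one of the $2n$ values of $x_0$ with $x^{2\alpha}=q^{-1}$, and the terms do not depend on the choice of $w_\alpha$. Applying $\sigma\in W_R$ to a reduced root substitutes $\sigma u'$ for $u'$. As in \cite[\S7]{DT}, it also multiplies the two summands of $\Gamma_{w_\alpha}$ by $G(\sigma u')/G(u')$, where now $G=\prod_{i\ge1}(1-\sqrt q\,x_i)$ for one summand and $G=\prod_{i\ge1}x_i^{1/2}$ for the other. Multiply by $q^{D\sum_{i\ge1}u_i/2}$, which tends to $1$. By Theorem~\ref{A}, Lemma~\ref{loc} then applies, with $L=D\log q$, to each orbit and each $\epsilon$. Averaging over a period keeps only $\epsilon=1$.

\begin{proof}[Proof of Theorem~\ref{B}]
In both cases, Lemma~\ref{loc} gives $\deg Q_\alpha\le|R_\alpha|$, and the coefficient in that degree is
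\begin{equation}\label{lead}
\kappa_\alpha\,B_\alpha\prod_{\gamma\in\Psi_\alpha}\zeta\Big(1+\frac{\nu(\gamma)}{2n}\Big)\prod_pA_\alpha\big(|p|^{-u^*}\big).
\end{equation}
By \eqref{res} and \eqref{Gam}, with everything evaluated at $u^*$,
\[
B_\alpha=\frac2{n+1}\,\Lambda_{\alpha,\infty}(\mathbf 1_{d>0})\,\frac{\Lambda_{\alpha,2}(g_2)}{S_\alpha(2^{-u^*})}\quad\text{over }\Q,\qquad
B_\alpha=\frac{q^{\sum_j\nu(\beta_j)/n}}{2n}\,\lambda_\alpha\,{}^t(1,1,1)\quad\text{over }\F_q(x).
\]
The column ${}^t(1,1,1)$ represents a non-negative function, so $B_\alpha>0$ by \eqref{posit}. Both zeta functions are negative on $(0,1)$. Hence \eqref{lead} is non-zero and has sign $(-1)^{|\Psi_\alpha|}$. Part (a) is proved in Section~\ref{s7}.

For (b), consider the orbits with $|R_\alpha|=\delta(r,n)$. Put $x=(z,1,\dots,1)$. Call two orbits equivalent if their vectors $\lambda_\alpha(z)$ are proportional over $\Q(z)$. We claim that equivalent orbits have the same sign.

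Let $\lambda_\alpha=\rho\lambda_{\alpha'}$, so that $\rho=S_\alpha/S_{\alpha'}$ and $\rho(0)=1$. The matrices $T_i$ are regular and invertible away from $0$ and the roots of unity. So $\rho=\prod_j(1-z^j)^{-c_j}$, with finitely many non-zero integers $c_j$. Let $z=e^{i\psi}$ with $0\le\psi<\pi/n$, and let $y=z^b$ with $0<b<n$. By \eqref{T}, the non-zero entries of $y^{-1}T_i(y)$ are
\[
1,\qquad\frac{\sin n\psi}{\sin(n-b)\psi},\qquad\frac{\sin b\psi}{\sin(n-b)\psi}.
\]
These are finite and positive, also in the limit $\psi\to0$. Hence $\rho$ has no zero or pole at $1$, or at $e^{2\pi i/j}$ for $j>2n$. It follows that $c_j=0$ for $j>2n$, and that $\sum c_j=0$. But Theorem~\ref{A} gives $\sum_{j\le2n}c_j=|\Psi_\alpha|-|\Psi_{\alpha'}|$. This proves the claim.

Replacing $g_p$ by $f_p$ multiplies \eqref{lead} by $\Lambda_{\alpha,p}(f_p)/\Lambda_{\alpha,p}(g_p)$, and this ratio depends only on the equivalence class of $\alpha$. Inequivalent orbits give non-proportional functionals at all but finitely many $p$. Fix one class. For each other class, choose a new prime $p$ and a function $f_p$ that is killed by that class but not by the fixed one. By the claim, the resulting sum of leading coefficients is non-zero. Each $f_p$ is a linear combination of the three functions $g_p\mathbf 1_{\chi_d(p)=c}$, with $c\in\{0,\pm1\}$. So some choice of the values $\chi_d(p)$ gives a non-zero sum.
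\end{proof}

\section{Some explicit computations}\label{s7}

A reduced root of level $n$ satisfies $\sum_{i\ge1}k_i(n-k_i)=n^2-1$. If $r_k$ is the number of legs with $k_i=k$, then
\[
|R_\alpha|=r^2-r_{n/2}^2-\sum_{k<n/2}\binom{r_k}2 .
\]
The size of $\Psi_\alpha$ can be read from the path:
\begin{equation}\label{count}
|\Psi_\alpha|=\sum_{\text{blocks }J}\Big(1+\binom{|J|+1}2+\#\{(a,i):a\in J,\ i\notin J,\ k_a<k_i\}\Big),
\end{equation}
with coordinates taken at the start of each block. Indeed, a block and the next central step give $|J|+1$ doubled roots. The short vectors that become negative in the block are $e_a+e_b$ and $e_a-e_i$, with $a,b\in J$ and $i\notin J$. By \eqref{zero}, those that are positive in frame $0$ are the ones with $(\alpha,\cdot)<0$. They stay negative, since a vector that ceases to be negative in a block has $(\alpha,\cdot)>0$.

\subsection{The fourth moment}
For $r=4$, the norm equation reads $\sum(n-2k_i)^2=4$. So each level has one orbit. It is $(k,k,k,k)$ for $n=2k+1$, and $(k-1,k,k,k)$ for $n=2k$. The degrees are $10$ and $7$. By \eqref{count}, $|\Psi_\alpha|$ is $11k$ and $11k-4$ respectively, so the sign is $(-1)^{\lfloor n/2\rfloor}$.

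\subsection{The roots $n\alpha_0+\alpha_1+\dots+\alpha_{n+1}$}
For $n\ge2$, the path of this root is one block followed by one central step, and all its crossing roots have level $1$. The zeta factor in \eqref{lead} is $\zeta(1-\frac1n)^{1+\binom{n+2}2}$. Put $z=|p|^{-1/(2n)}$ and $h_\pm=(1\mp z^{n+1})/(1\mp z^{n-1})$. At $u^*$,
\[
\lambda_1\pm\lambda_2=h_\pm\Big(\frac{h_+^{n+1}+h_-^{n+1}}2\pm z^{n+1}\Big),\qquad
\lambda_3=z\,\frac{h_+^{n+1}-h_-^{n+1}}2 .
\]

For $n=2$ this is the only orbit. We recover from \cite{DT} the degree $(r-3)(r+10)/2$, the factor $\zeta(\frac12)^7$, and the polynomial
\[
\lambda_1+\lambda_2+\lambda_3=1+z+10z^2+7z^3+20z^4+7z^5+10z^6+z^7+z^8 .
\]
As a check on the factors at $2$ and $\infty$, take $r=3$ and $f_\infty=\mathbf 1_{d>0}$, and let $f_2$ be the indicator of conductor $8$. Then \eqref{res} gives a residue in $u_0$ of about $-0.0034$, in agreement with \cite{DW}.

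For $n\ge3$, this orbit has
\[
|R_\alpha|=r^2-\binom{r-n-1}2-\binom{n+1}2=\frac{r(r+1)}2+(n+1)(r-n-1).
\]
By the norm equation, every other reduced root of level $n$ involves at most $n$ legs, so it has $|R_\alpha|\le r^2-\binom{r-n}2$. This is smaller when $r>\binom{n+2}2$.

\subsection{Small and large levels}
For $n\le3$ there is only one orbit. In particular $\deg Q_3=r(r+1)/2+4(r-4)$, and the leading coefficient is a positive multiple of $\zeta(\frac23)^{11}$. For $n=4$ the non-zero coordinates are $(1,2,2,2)$ or $(1,1,1,1,1)$, with $|\Psi_\alpha|=18$ or $16$. The signs agree, so there is no cancellation. This completes the proof of Theorem~\ref{B}(a).

Opposite signs first occur at $n=5$. There the orbits $(2,2,2,2)$, $(1,1,1,2,2)$ and $(1,1,1,1,1,1)$ have $|\Psi_\alpha|=22$, $17$ and $22$. For the fifth moment the second orbit dominates, so $\deg Q_5=21$, whereas $\deg Q_1=15$.

Finally, let $r\ge5$. The form is then non-degenerate and indefinite, so $W$ is Zariski dense in its orthogonal group \cite{BH}. The real roots therefore do not lie on finitely many affine hyperplanes. Infinitely many levels thus contain a real root orthogonal to no element of $R$, and at these levels $\delta(r,n)=r^2$.

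\end{document}
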